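# Multisoliton approximation of breather solutions with the optimal number of solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breathers of the focusing nonlinear Schrödinger equation are standard models of rogue waves, but they require an infinite background. Agafontsev, Gelash, Randoux and Suret observed numerically that localized multi-soliton solutions can imitate them. We determine how many solitons are needed. For every multi-breather on the unit plane wave and the window $|x|\le L$, $|t|\le T$, the answer is asymptotically $\frac2\pi(L+T)$. Above this threshold, we construct explicit multi-soliton solutions whose error is exponentially small in $L+T$. Below it, the error of every multi-soliton solution stays bounded away from zero. The construction rests on a new quantization rule for the eigenvalues and a uniform continuity estimate for the dressing method. The lower bound comes from potential theory.

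## I. Introduction

Rogue waves in optics and hydrodynamics are commonly described by breather solutions of the focusing one-dimensional nonlinear Schrödinger equation (1D-NLSE) [1],

$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0. \tag{1}$$

The Peregrine, Akhmediev, Kuznetsov–Ma and Tajiri–Watanabe breathers, and their superpositions, live on a plane wave that fills the whole line. A wavefield in a tank or a fiber has finite extent, so one would like localized exact solutions with the same local dynamics.

Agafontsev, Gelash, Randoux and Suret [2] proposed such solutions. They apply the dressing that creates a breather to an $N$-soliton model of the plane wave, built in [3] from the eigenvalues of a box potential. The evidence in both papers is numerical. The background carries residual oscillations that decay as a power of $N$, and for $N=128$ the reported relative deviation from the breathers is about $5\times10^{-3}$ on the square $[-8,8]^2$. The continuity of the dressing, on which the method relies, is posed in [2] as an open problem.

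Rigorous large-$N$ results exist in related settings. Semiclassical soliton ensembles, with Bohr–Sommerfeld eigenvalues and alternating norming constants, approximate modulated waves with errors algebraic in $N$ [4–6]. Solitons with eigenvalues on a horizontal segment are described by an elliptic wave on compact sets [7]. Certain finite-gap solutions of high genus are close to multi-soliton solutions on compact or slowly growing sets [8]. To our knowledge, the number of solitons required to reproduce a breather on a given window has not been determined.

In this paper we show that this number is asymptotically $\frac2\pi(L+T)$ for the window $|x|\le L$, $|t|\le T$, and that exceeding it by any fixed fraction makes the error exponentially small. Several ideas are borrowed. Dressing a solitonic background is the idea of [2]. Interpolating alternating norming constants by the exponential of a phase function comes from [4,5]. Normalizing wave functions at the origin, so that they are entire in the spectral parameter, follows Bilman and Miller [9]. Green potentials were used for soliton gases by Kuijlaars and Tovbis [10]. The new ingredients are the choice of the phase function and the matching lower bound.

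Section II describes the dressing method, introduces a family of solitonic models of the plane wave, and proves that dressing is continuous. Section III states the main results and gives a closed-form example. Section IV contains conclusions. Appendixes A and B prove the upper and lower bounds.

## II. Dressing method construction

### A. The Lax pair and the dressing method

Equation (1) is the compatibility condition of the Zakharov–Shabat (ZS) system $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, where

$$U=\begin{pmatrix}-i\lambda&\psi\\-\bar\psi&i\lambda\end{pmatrix},\qquad V=\lambda U+\frac i2\begin{pmatrix}|\psi|^2&\psi_x\\ \bar\psi_x&-|\psi|^2\end{pmatrix}.$$

We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices and $\|\cdot\|$ for the operator norm. A matrix function is *symmetric* if $A(\lambda)=\sigma_2\overline{A(\bar\lambda)}\sigma_2$. The fundamental matrix $\Psi(\lambda;x,t)$ of the ZS system, normalized by $\Psi(\lambda;0,0)=I$, is entire in $\lambda$, symmetric, and has unit determinant.

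One step of the dressing method [11] uses an eigenvalue $\lambda_b$ with $\operatorname{Im}\lambda_b>0$ and a nonzero vector solution $q(x,t)$ of the ZS system at $\lambda_b$. Put

$$\Pi=\frac{qq^\dagger}{|q|^2},\qquad D=(\lambda-\lambda_b)\Pi+(\lambda-\bar\lambda_b)(I-\Pi),\qquad \psi'=\psi+4\,(\operatorname{Im}\lambda_b)\,\Pi_{12}. \tag{2}$$

Then $\psi'$ solves (1), and the symmetric matrix $D$ maps solutions of the ZS system for $\psi$ to solutions for $\psi'$. The direction of $q(0,0)$ plays the role of the norming constant.

### B. Multi-soliton and multi-breather solutions

An *$N$-soliton solution* is the result of $N$ steps (2) applied to $\psi=0$. An *$M$-breather* is the result of $M\ge0$ steps applied to $\psi=e^{it}$. Eigenvalues may repeat and may lie anywhere in the upper half-plane. Up to a constant phase, this covers all breathers considered in [2], including the higher-order rational and super-regular ones.

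For an $N$-soliton solution, let $P=\lambda^NI+P_1\lambda^{N-1}+\dots$ be the product of the matrices $D$. Then $Pe^{-i\theta_0\sigma_3}$, with $\theta_0=\lambda x+\lambda^2t$, solves the ZS system, and $\psi=2i(P_1)_{12}$.

For the plane wave, we parametrize the complement of the cut $[-i,i]$ by

$$\lambda=i\cos\varphi,\qquad \zeta=\sqrt{1+\lambda^2}=\sin\varphi,\qquad p=i(\lambda-\zeta)=-e^{i\varphi},$$

where $\varphi=a+iy$ and $y>0$. The ZS system then has the solution

$$\Phi_0=e^{it\sigma_3/2}(I+p\sigma_1)e^{-i\theta\sigma_3},\qquad \theta=\zeta(x+\lambda t),$$

and the fundamental matrix $\Psi_0=\Phi_0(I+p\sigma_1)^{-1}$. We will use the formulas

$$\begin{aligned}\operatorname{Im}\lambda&=\cos a\cosh y,& \operatorname{Im}\zeta&=\cos a\sinh y,\\ \operatorname{Im}\lambda^2&=\tfrac12\sin2a\sinh2y,& \operatorname{Im}\lambda\zeta&=\tfrac12\sin2a\cosh2y.\end{aligned} \tag{3}$$

Throughout, the window is $\mathcal R=[-L,L]\times[-T,T]$, and $\ell=L+T$.

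### C. Solitonic models of the plane wave

For $0<\delta\le\infty$, let $\Sigma$ be the $\varphi$-plane without the rays $\{k\pi/2+iy:\ |y|\ge\delta\}$, $k\in\mathbb Z$. Its image $\mathcal D$ in the $\lambda$-plane is the plane without four rays on the coordinate axes. It is star-shaped and contains the cut.

We call $S(\varphi)$ an *admissible phase* if it is analytic in $\Sigma$ and:

- $S'$ is even, $\pi$-periodic, real on the real axis, and $\operatorname{Re}S'>0$;
- $S(0)=0$ and $S(\pi/2)=(N+\frac12)\pi$ for an integer $N\ge1$.

Then $S$ is odd and $S(\varphi+\pi)=S(\varphi)+(2N+1)\pi$. The function $\rho=e^{iS}$ is $2\pi$-periodic, and $|\rho|<1$ for $y>0$. Define

$$\lambda_j=i\cos\varphi_j,\qquad S(\varphi_j)=j\pi,\qquad j=1,\dots,2N, \tag{4}$$

so that $\lambda_{2N+1-j}=\bar\lambda_j$.

The model $\psi_N$ is obtained by dressing zero at $\lambda_1,\dots,\lambda_N$ with $q_j(0,0)=(1,(-1)^{j-1})^{\mathsf T}$. These are the alternating norming constants of [2,3]; only the eigenvalues are different. Let $\Psi_N$ be the fundamental matrix of $\psi_N$.

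Put $\Pi_\pm=(I\pm\sigma_1)/2$ and $z^{\sigma_1}=z\Pi_++z^{-1}\Pi_-$. At the origin the dressing matrices commute, so

$$P(\lambda;0,0)=Q_o\Pi_++Q_e\Pi_-,$$

where $Q_o$ and $Q_e$ are the products of $\lambda-\lambda_j$ over odd and even $j\le2N$. Define

$$c_0=\Big[\frac{Q_o(1-p)}{Q_e(1+p)}\Big]^{1/2},\qquad c=c_0\Big[\frac{1-\rho}{1+\rho}\Big]^{1/2}.$$

The function $c_0$ is analytic off the cut, with $c_0(\infty)=1$, and the second root is principal. We compare the model with the plane wave through

$$E_{\rm out}=\Psi_N\,c_0^{\sigma_1}\,\Psi_0^{-1},\qquad E_{\rm in}=\Psi_N\,c^{\sigma_1}\,\Psi_0^{-1}. \tag{5}$$

Both matrices have unit determinant and map ZS solutions for $e^{it}$ to ZS solutions for $\psi_N$. Both are symmetric. Indeed, $\lambda\to\bar\lambda$ corresponds to $\varphi\to\pi-\bar\varphi$, which sends $p\to-\bar p$ and $\rho\to-\bar\rho$, and hence $c_0\to1/\bar c_0$ and $c\to1/\bar c$.

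**Proposition 1.** *Let $\Gamma$ be a piecewise smooth Jordan curve of length $|\Gamma|$, symmetric about the real axis. Suppose that its interior contains the cut and lies in $\mathcal D$, and that its closed $r$-neighborhood $\mathcal N$ lies in $\mathcal D\setminus[-i,i]$. Put*

$$w=\sup_{\lambda\in\mathcal N,\ (x,t)\in\mathcal R}\frac{4|\rho|\,e^{2|\operatorname{Im}\theta|}}{1-|p|},\qquad \Lambda=1+\frac{|\Gamma|}{2\pi r}.$$

*If $\Lambda w\le\frac12$, then for $(x,t)\in\mathcal R$*

$$|\psi_N-e^{it}|\le|\Gamma|\,w.$$

*Moreover, $E_{\rm in}$ on $\mathcal N\cup\operatorname{int}\Gamma$ and $E_{\rm out}$ on $\mathcal N\cup\operatorname{ext}\Gamma$ are analytic and differ from $I$ by at most $2\Lambda w$.*

*Proof.* We have

$$c^2=\frac{Q_o}{Q_e}\cot\frac\varphi2\,\tan\frac S2 .$$

The product $\cot(\varphi/2)\tan(S/2)$ is even and $2\pi$-periodic, so it is a meromorphic function of $\lambda\in\mathcal D$. It is finite and nonzero at $\lambda=\pm i$. Its only poles and zeros are simple, and lie at the points (4) with odd and even $j$ respectively. Hence $c^2$ is analytic and zero-free in the simply connected domain $\mathcal D$. Therefore $c$ and $E_{\rm in}$ extend analytically to $\mathcal D$.

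Next let $f=c_0(1+p)/Q_o$. Then $c_0^{\sigma_1}=fP(\lambda;0,0)(I+p\sigma_1)^{-1}$. Since $\Psi_N=Pe^{-i\theta_0\sigma_3}P(\lambda;0,0)^{-1}$, we get

$$E_{\rm out}=fP\,e^{i(\theta-\theta_0)\sigma_3}(I+p\sigma_1)^{-1}e^{-it\sigma_3/2}.$$

At infinity $f\sim\lambda^{-N}$, $\theta-\theta_0=t/2+O(1/\lambda)$ and $p\sim1/(2i\lambda)$. Thus

$$E_{\rm out}=I+E_1/\lambda+O(\lambda^{-2}),\qquad 2i(E_1)_{12}=\psi_N-e^{it}. \tag{6}$$

On $\mathcal N$, Eq. (5) gives $E_{\rm out}=E_{\rm in}(I+W)$ with

$$W=\Phi_0\Big[\frac{I+\rho\sigma_1}{\sqrt{1-\rho^2}}-I\Big]\Phi_0^{-1}.$$

The bracket has norm at most $2|\rho|$, because $|\rho|\le\frac12$. Also $\|\Phi_0\|\|\Phi_0^{-1}\|\le2e^{2|\operatorname{Im}\theta|}/(1-|p|)$. Hence $\|W\|\le w$.

By Cauchy's formula, the integral

$$-\frac1{2\pi i}\oint_\Gamma\frac{(E_{\rm in}W)(\mu)}{\mu-\lambda}\,d\mu$$

equals $E_{\rm in}-I$ inside $\Gamma$ and $E_{\rm out}-I$ outside. Let $A=\max_{\mathcal N}\|E_{\rm in}\|$. Points of $\partial\mathcal N$ are at distance $r$ from $\Gamma$, and $\|E_{\rm out}-E_{\rm in}\|\le wA$ there. So both $\|E_{\rm in}-I\|$ and $\|E_{\rm out}-I\|$ are at most $\Lambda wA$ on $\partial\mathcal N$.

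The maximum principle gives $A\le1+\Lambda wA$, so $A\le2$, and it extends the bounds to the stated regions. Finally, the integral gives $\|E_1\|\le|\Gamma|w/\pi$, and (6) completes the proof. ∎

### D. Continuity of the dressing

Fix $M\ge1$ eigenvalues, and let $\mathcal Z$ be the set formed by them and their conjugates. Let $0<r\le1$ be so small that the closed discs of radius $r$ about the points of $\mathcal Z$ are disjoint.

**Proposition 2.** *Let $\psi,\tilde\psi$ solve (1). Suppose that $E(\lambda;x,t)$ is analytic and symmetric on these discs, has unit determinant, and maps ZS solutions for $\psi$ to ZS solutions for $\tilde\psi$. Suppose also that $\|E-I\|\le\varepsilon$ on the discs for $(x,t)\in\mathcal R$. Then for every $M$-fold dressing $\psi^{(M)}$ of $\psi$ at these eigenvalues, there is a dressing $\tilde\psi^{(M)}$ of $\tilde\psi$ at the same eigenvalues such that*

$$|\tilde\psi^{(M)}-\psi^{(M)}|\le|\tilde\psi-\psi|+Cr^{1-M}\varepsilon\quad\text{on }\mathcal R.$$

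*The constant $C$ depends only on the eigenvalues. For $M=1$ one can take $C=4\operatorname{Im}\lambda_b$.*

*Proof.* If $\psi$ is dressed with $q$ at $\lambda_b$, dress $\tilde\psi$ with $\tilde q=E(\lambda_b)q$. The norm $\|\tilde\Pi-\Pi\|$ is the sine of the angle between $q$ and $\tilde q$, so it is at most $\varepsilon$. By (2), this proves the case $M=1$.

Now put $E'=\tilde DED^{-1}$. Its residue at $\lambda_b$ is $\tilde D(\lambda_b)E(\lambda_b)\Pi$, which vanishes because $\tilde D(\lambda_b)\tilde q=0$. By symmetry, $E'$ is also regular at $\bar\lambda_b$. It has unit determinant and maps ZS solutions for $\psi'$ to those for $\tilde\psi'$. On the boundary circles $\|D^{-1}\|\le1/r$, so

$$E'-I=\big[\tilde D(E-I)+\tilde D-D\big]D^{-1}$$

has norm at most $C\varepsilon/r$ there, and hence on the discs. The claim follows by induction. ∎

In the setting of Proposition 1, we take $E=E_{\rm in}$ near points of $\mathcal Z$ inside or on $\Gamma$, and $E=E_{\rm out}$ near the others. This assigns to every $M$-breather an explicit $(N+M)$-soliton model.

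## III. Solitonic models of breathers

Given $L$, $T$ and an accuracy parameter $\gamma$, we put $\delta=\sqrt{\gamma/\ell}$ and choose the phase

$$\begin{gathered}S'(\varphi)=2L\sqrt{\cos^2\varphi+\sinh^2\delta}+2T\,R(\varphi)+\frac{6\gamma}{R(\varphi)}+m,\\ R(\varphi)=\sqrt{\sin^22\varphi+\sinh^22\delta}.\end{gathered} \tag{7}$$

The constant $m\in[\gamma,\gamma+2)$ is fixed by requiring $S(\pi/2)=(N+\frac12)\pi$ for an integer $N$. The radicands avoid $(-\infty,0]$ in $\Sigma$, so the principal roots are analytic there and have positive real part. The phase is therefore admissible.

**Theorem 1.** *Let $\psi^B$ be an $M$-breather. There are constants $C$ and $\ell_0$, depending only on its eigenvalues, and an absolute constant $C_0$, with the following property. If $L,T\ge0$, $\ell\ge\ell_0$ and $3\ln\ell\le\gamma\le\ell/16$, then the $(N+M)$-soliton model $\psi$ built from (7) satisfies*

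$$N\le\frac2\pi(L+T)+C_0\,\gamma\ln\frac\ell\gamma,\qquad \sup_{\mathcal R}|\psi-\psi^B|\le C\,\ell^{1+3M/2}e^{-\gamma}.$$

The leading term cannot be lowered by any other choice of solitons.

**Theorem 2.** *Let $\psi^B$ be an $M$-breather and $\kappa>0$. There are $\varepsilon_0>0$ and $\ell_0$ with the following property. If $L\ge1$, $T\ge0$ and $\ell\ge\ell_0$, then every $N$-soliton solution $\psi$ with $\sup_{\mathcal R}|\psi-\psi^B|\le\varepsilon_0$ has*

$$N\ge\Big(\frac2\pi-\kappa\Big)(L+T).$$

Theorem 2 makes no assumption on the eigenvalues or norming constants of $\psi$, or on its behavior outside the window.

**Corollary.** *Fix a multi-breather. Let $N_{\min}(L,T,\varepsilon)$ be the least number of solitons that approximates it within $\varepsilon$ on $\mathcal R$, where $L\ge1$. If $\ell\to\infty$, $\varepsilon\to0$ and $\ln(1/\varepsilon)=o(\ell)$, then*

$$\frac{N_{\min}(L,T,\varepsilon)}{L+T}\to\frac2\pi .$$

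*Moreover, for each $\kappa>0$ there is $b>0$ such that $(\frac2\pi+\kappa)\ell$ solitons suffice for the error $e^{-b\ell}$ at all large $\ell$.*

*Proof.* For the limit, combine Theorem 2 with Theorem 1 at $\gamma=\ln(1/\varepsilon)+(2M+3)\ln\ell$. For the second claim, take $\gamma=2b\ell$ with $b$ small. ∎

The simplest admissible phase, $S=(2N+1)\varphi$, is not optimal for large windows, but it gives a model in closed form:

$$\lambda_j=i\cos\frac{j\pi}{2N+1},\qquad j=1,\dots,N. \tag{8}$$

Here $\mathcal D=\mathbb C$. Taking for $\Gamma$ the ellipse $y=\frac12\ln N$ in Propositions 1 and 2 shows that, on any fixed window, the error is at most $e^{-N\ln N+O(N)}$.

For a direct comparison with [2], take (8) with $N=128$ and $L=T=8$. Let $\Gamma$ be the ellipse $y=1.6$, and let $r=0.1$. On $\mathcal N$ we have $1.55\le y\le1.65$, so by (3)

$$\operatorname{Im}S>398,\qquad 2|\operatorname{Im}\theta|\le16\sinh1.65+8\cosh3.3<149.$$

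Thus $w<6e^{-249}$, $|\Gamma|<17$ and $\Lambda<29$. For a one-breather with $\operatorname{Im}\lambda_b\le1.5$, the two propositions give

$$\sup_{\mathcal R}|\psi-\psi^B|\le|\Gamma|w+12\Lambda w<10^{-100}.$$

This covers the four breathers of Table I in [2], where the reported deviation is about $5\times10^{-3}$ with the same number of solitons on the same window. For the Peregrine breather, the model consists of the solitons (8) and one more at $\lambda_b=i$ with $q(0,0)=(1,1)^{\mathsf T}$.

## IV. Conclusions and discussion

Every multi-breather can be replaced on the window $|x|\le L$, $|t|\le T$ by a localized exact solution with asymptotically $\frac2\pi(L+T)$ solitons, and no smaller leading term is possible. For a fixed accuracy, the construction uses only $O(\ln^2\ell)$ solitons beyond this number. The estimates are uniform in the positions and phases of the breathers.

The two terms of the count have a simple meaning. To leading order, the rule (4), (7) for $\lambda_j=i\eta_j$ reads

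$$2L\sqrt{1-\eta_j^2}+2T(1-\eta_j^2)=j\pi .$$

The first term is the semiclassical rule for a box of width $2L$, as in [2,3]. The second alone would space the soliton frequencies $2\eta_j^2$ by $\pi/T$, the Fourier spacing for a time interval of length $2T$.

Widening the box is a less efficient way to gain time. Oscillations enter a box from its edges at speed $2\sqrt2$ [12], so a box that covers the window contains about $\frac2\pi(L+2\sqrt2\,T)$ solitons.

Some questions remain. We do not prove convergence for the box eigenvalues of [2,3], since our method needs a phase that is analytic around the whole cut. We do not know whether the correction $\gamma\ln(\ell/\gamma)$ has the optimal order. Proposition 2 holds for any background, but the analogous threshold for cnoidal backgrounds is left open.

## Appendix A: Proof of Theorem 1

The hypotheses give $\ell^{-1/2}\le\delta\le\frac14$, and we may assume $\ell\ge16$.

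**Number of solitons.** For $s>0$, the inequality $\cos\varphi\ge1-2\varphi/\pi$ on $[0,\pi/2]$ gives

$$\int_0^{\pi/2}\frac{d\varphi}{\sqrt{\cos^2\varphi+s^2}}=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{\sin^22\varphi+s^2}}\le\frac\pi2\operatorname{arsinh}\frac1s .$$

Also $\sqrt{u^2+s^2}\le u+s^2/\sqrt{u^2+s^2}$ for $u\ge0$. Both $\cos\varphi$ and $\sin2\varphi$ have integral $1$ over $[0,\pi/2]$. Therefore

$$\pi N\le S(\pi/2)\le2L+2T+C(\ell\delta^2+\gamma)\ln\frac1\delta+\frac\pi2(\gamma+2)$$

with an absolute constant $C$. Since $\ell\delta^2=\gamma$, this is the stated bound on $N$.

**Decay of $\rho$.** For $\varphi\in\Sigma$ we have $\operatorname{Im}S(a+iy)=\int_0^y\operatorname{Re}S'(a+iy')\,dy'$. For real $s$, the principal root satisfies $\operatorname{Re}\sqrt{z^2+s^2}\ge|\operatorname{Re}z|$. Hence the first two terms of (7) contribute at least

$$2L|\cos a|\sinh y+T|\sin2a|\sinh2y$$

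to $\operatorname{Im}S$. Comparing with (3), we obtain for $(x,t)\in\mathcal R$

$$\operatorname{Im}S-2|\operatorname{Im}\theta|\ \ge\ my+6\gamma\int_0^y\operatorname{Re}\frac{dy'}{R(a+iy')}-T|\sin2a|\,e^{-2y}. \tag{A1}$$

The first two terms on the right are positive. The last is small only near the axes and near infinity, which dictates the contour.

**The contour.** Put $d=1/(8\ell)$ and

$$K=\{y\ge1+\tfrac12\ln\ell\}\ \cup\ \{\operatorname{dist}(a,\tfrac\pi2\mathbb Z)\le2d,\ y\ge\delta-2d\}.$$

Let $\Gamma$ be the image of $\partial K$ in the $\lambda$-plane. It is a Jordan curve around the cut, symmetric about the real axis, with interior in $\mathcal D$ and length $|\Gamma|\le C\ell^{1/2}$.

Every point within distance $d$ of $\partial K$ lies in $\Sigma$ and falls under one of two cases.

(i) $y\ge\frac12\ln\ell$. Then $my\ge\gamma$ and $Te^{-2y}\le1$.

(ii) $\operatorname{dist}(a,\frac\pi2\mathbb Z)\le3d\le\delta/4$ and $y\ge\delta/2$. Then $T|\sin2a|\le6dT\le1$. For $0\le y'\le\delta/2$,

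$$|\sin2(a+iy')|^2\le\tfrac14\delta^2+\sinh^2\delta\le\tfrac5{16}\sinh^22\delta .$$

Since $\operatorname{Re}(1+z)^{-1/2}\ge\frac34$ for $|z|\le\frac5{16}$, it follows that $\operatorname{Re}(1/R)\ge3/(4\sinh2\delta)$ on this segment. As $\sinh2\delta\le2.1\,\delta$, the integral term in (A1) is at least $\gamma$.

In both cases $|\rho|e^{2|\operatorname{Im}\theta|}\le e^{1-\gamma}$ and $1-|p|\ge1-e^{-\delta/2}\ge\delta/4$.

**The error.** For $y\ge\delta/2$ we have $|d\varphi/d\lambda|\le1/\sinh y\le2/\delta$. So for $r=d\delta/2$, the $r$-neighborhood of $\Gamma$ lies in the image of the $d$-neighborhood of $\partial K$. Consequently

$$w\le C\ell^{1/2}e^{-\gamma},\qquad r^{-1}\le16\,\ell^{3/2},\qquad \Lambda w\le C\ell^{5/2}e^{-\gamma}.$$

For large $\ell$ we have $\Lambda w\le\frac12$, because $\gamma\ge3\ln\ell$, and the discs of radius $r$ about $\mathcal Z$ are disjoint. Proposition 1 gives $|\psi_N-e^{it}|\le C\ell e^{-\gamma}$, which settles $M=0$. For $M\ge1$, Proposition 2 adds at most $Cr^{1-M}\Lambda w\le C\ell^{1+3M/2}e^{-\gamma}$. ∎

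## Appendix B: Proof of Theorem 2

Suppose the theorem fails. Then there is a sequence of windows and $N$-soliton solutions with errors $\varepsilon\to0$, such that

$$\ell\to\infty,\qquad L/\ell\to\alpha\in[0,1],\qquad N/\ell\to n<2/\pi .$$

We show that $n\ge2/\pi$. Let $\mathcal Z$ consist of the eigenvalues of $\psi^B$ and their conjugates. All estimates below are uniform for $\lambda$ in compact sets disjoint from $\mathcal Z\cup[-i,i]$.

**Growth of wave functions.** Let $q$ be a nonzero ZS solution for $\psi$. We claim that, for $x_0=\pm L$,

$$\big|\ln|q(L,0)|-\ln|q(-L,0)|\big|\le2L|\operatorname{Im}\zeta|+o(\ell), \tag{B1}$$

$$\max_{t=\pm T}\ln|q(x_0,t)|=\ln|q(x_0,0)|+T|\operatorname{Im}\lambda\zeta|+o(\ell). \tag{B2}$$

Let $D^B$ be the product of the dressing matrices of $\psi^B$, and put $B=D^Be^{it\sigma_3/2}(I+p\sigma_1)$. By (2), $\psi^B$, $B$ and $B^{-1}$ are bounded uniformly in $(x,t)$. Since $Be^{-i\theta\sigma_3}$ solves the ZS system for $\psi^B$, the derivative $B_x$ is bounded too. Writing $q=Bz$, we find on $\mathcal R$

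$$z_x=\big[-i\zeta\sigma_3+O(\varepsilon)\big]z,\qquad z_t=\big[-i\lambda\zeta\sigma_3+X_x+O(\varepsilon)\big]z .$$

Here the matrix $X=O(\varepsilon)$ accounts for the term with $(\psi-\psi^B)_x$ in $V$. The first equation gives (B1).

To remove $X_x$, take a unit interval in $[-L,L]$ with endpoint $x_0$, and a fixed smooth bump $\chi$ of integral $1$ supported inside it. Put

$$Z(t)=\int\chi(x)\,e^{i\zeta(x-x_0)\sigma_3}z(x,t)\,dx .$$

The first equation gives $Z=z(x_0,t)+O(\varepsilon|z(x_0,t)|)$. The second, after an integration by parts, gives

$$|Z'+i\lambda\zeta\sigma_3Z|\le C\varepsilon|Z|.$$

Let $g=\operatorname{Im}\lambda\zeta$. We may assume $g\ge0$, reversing time otherwise. The bound $|(\ln|Z|)'|\le g+C\varepsilon$ gives the upper estimate in (B2), and also the lower one if $g\le C\varepsilon$.

If $g>C\varepsilon$, then $|Z_1|^2-|Z_2|^2$ is increasing. When it is nonnegative at $t=0$, we have $(\ln|Z_1|)'\ge g-2C\varepsilon$ for $t\ge0$. Otherwise $|Z_2|$ grows at least at this rate backward in time. This proves (B2).

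**Green potentials.** Let $v(\lambda;x,t)$ be the first column of the polynomial $P$ of $\psi$. Consider the subharmonic functions of $\lambda$

$$u_\pm=\ln|v(\lambda;\pm L,0)|,\qquad \hat u_\pm=\max_{t\in\{T,-T\}}\ln|v(\lambda;\pm L,t)| .$$

They are at most $N\ln|\lambda|+O(1)$ at infinity. So their Riesz measures $\mu_\pm$ and $\hat\mu_\pm$, normalized as $\Delta u/2\pi$, have total mass at most $N$.

Apply (B1) and (B2) to $q=ve^{-i\theta_0}$, and use (3). Let $J=\{i\eta:\ |\eta|\ge1\}$, and let $\mathbb C^\pm$ be the open half-planes. Apart from finitely many $\lambda$, we obtain

$$\begin{aligned}u_+-u_-&\ge2Lk_1-o(\ell)&&\text{in }\mathbb C^-,\\ \hat u_\pm-u_\pm&\ge Tk_2-o(\ell)&&\text{in }\mathbb C^+\cup\mathbb C^-,\\ \hat u_\pm-u_\pm&=o(\ell)&&\text{on }J,\end{aligned} \tag{B3}$$

where

$$k_1=|\operatorname{Im}\lambda|-|\operatorname{Im}\zeta|=|\cos a|\,e^{-y},\qquad k_2=|\operatorname{Im}\lambda\zeta|-|\operatorname{Im}\lambda^2|=\tfrac12|\sin2a|\,e^{-2y}.$$

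The last line of (B3) holds because $\lambda^2$ and $\lambda\zeta$ are real on $J$.

We use three standard facts [13]. Here $G_\Omega\mu$ denotes the Green potential of the restriction of $\mu$ to a domain $\Omega$.

(P1) A nonnegative superharmonic function is the Green potential of its Riesz measure if it is dominated by a Green potential, or if it tends to zero at the boundary, infinity included.

(P2) If $G_\Omega\mu\ge G_\Omega\mu'$ almost everywhere, then $\mu(\Omega)\ge\mu'(\Omega)$. (The inequality then holds everywhere, and one integrates it against the equilibrium measures of an exhaustion of $\Omega$.)

(P3) For $\Omega^\pm=\mathbb C^\pm\setminus J$ and $\lambda\in\Omega^\pm$,

$$G_{\mathbb C^\pm}\mu(\lambda)=G_{\Omega^\pm}\mu(\lambda)+\int_JG_{\mathbb C^\pm}\mu\,d\omega_\lambda ,$$

where the harmonic measure $\omega_\lambda$ of $\Omega^\pm$ is absolutely continuous with respect to length.

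Let $Q=\prod_j(\lambda-\lambda_j)$ and $\tilde Q=\prod_j(\lambda-\bar\lambda_j)$, where the $\lambda_j$ are now the eigenvalues of $\psi$. The $j$-th dressing matrix has singular values $|\lambda-\lambda_j|$ and $|\lambda-\bar\lambda_j|$. Hence $|Q|\le|v|\le|\tilde Q|$ in $\mathbb C^+$.

Let $u$ be any of our four functions, with Riesz measure $\mu$. Then $\ln|\tilde Q|-u$ is superharmonic in $\mathbb C^+$ and lies between $0$ and the Green potential $\ln|\tilde Q/Q|$. By (P1), it equals $G_{\mathbb C^+}\mu$. In the same way, $\ln|Q|-u=G_{\mathbb C^-}\mu$ in $\mathbb C^-$. Writing $G$ for the potential in either half-plane, we have

$$u_+-u_-=G\mu_--G\mu_+,\qquad \hat u_\pm-u_\pm=G\mu_\pm-G\hat\mu_\pm .$$

**Passage to the limit.** Along a subsequence, $\mu_\pm/\ell$ and $\hat\mu_\pm/\ell$ converge vaguely on $\mathbb C\setminus\mathbb R$ to measures $\nu_\pm$ and $\hat\nu_\pm$ of mass at most $n$.

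Let $\tau$ have a continuous density, with respect to area or to length on $J$, compactly supported away from $\mathbb R\cup\mathcal Z\cup[-i,i]$. Then $G\tau$ is continuous and vanishes on $\mathbb R$ and at infinity. So $\ell^{-1}\int G\mu\,d\tau=\ell^{-1}\int G\tau\,d\mu$ converges for each of the four measures. Testing (B3) against such $\tau$ gives

$$G\nu_-\ge G\nu_++2\alpha k_1\quad\text{a.e. in }\mathbb C^-, \tag{B4}$$

$$G\nu_\pm\ge G\hat\nu_\pm+(1-\alpha)k_2\quad\text{a.e. in }\mathbb C\setminus\mathbb R, \tag{B5}$$

and $G\nu_\pm=G\hat\nu_\pm$ almost everywhere on $J$ with respect to length.

**Counting the mass.** The function $k_1$ is harmonic in $\mathbb C^-$ off the cut, is superharmonic across the cut, and vanishes on $\mathbb R$ and at infinity. By (P1) it is a Green potential in $\mathbb C^-$. Its mass is the flux through the two banks of the cut,

$$\frac1{2\pi}\int_{\pi/2}^{3\pi/2}(-\partial_yk_1)\big|_{y=0}\,da=\frac1{2\pi}\int_{\pi/2}^{3\pi/2}|\cos a|\,da=\frac1\pi .$$

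So (B4) and (P2) give

$$\nu_-(\mathbb C^-)\ge\nu_+(\mathbb C^-)+\frac{2\alpha}\pi. \tag{B6}$$

The function $k_2$ vanishes on $J$ as well. It is therefore a Green potential in each of $\Omega^\pm$, with mass $\frac1{2\pi}\int_{-\pi/2}^{\pi/2}|\sin2a|\,da=\frac1\pi$.

Apply (P3) to both potentials in (B5). The integrals over $J$ coincide and cancel. What remains implies $G_\Omega\nu_\pm\ge(1-\alpha)k_2$ for $\Omega=\Omega^+$ and for $\Omega=\Omega^-$. By (P2),

$$\nu_+(\mathbb C^-)\ge\frac{1-\alpha}\pi,\qquad \nu_-(\mathbb C^+)\ge\frac{1-\alpha}\pi. \tag{B7}$$

Combining (B6) and (B7),

$$n\ge\nu_-(\mathbb C^-)+\nu_-(\mathbb C^+)\ge\frac{2\alpha}\pi+\frac{2(1-\alpha)}\pi=\frac2\pi ,$$

which is the required contradiction. ∎

## References

[1] J. M. Dudley, G. Genty, A. Mussot, A. Chabchoub and F. Dias, Rogue waves and analogies in optics and oceanography, Nat. Rev. Phys. **1**, 675 (2019).

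[2] D. S. Agafontsev, A. A. Gelash, S. Randoux and P. Suret, Multisoliton interactions approximating the dynamics of breather solutions, Stud. Appl. Math. (2024); arXiv:2308.12361.

[3] A. Gelash, D. Agafontsev, P. Suret and S. Randoux, Solitonic model of the condensate, Phys. Rev. E **104**, 044213 (2021).

[4] S. Kamvissis, K. D. T.-R. McLaughlin and P. D. Miller, *Semiclassical Soliton Ensembles for the Focusing Nonlinear Schrödinger Equation* (Princeton University Press, 2003).

[5] P. D. Miller, Asymptotics of semiclassical soliton ensembles: rigorous justification of the WKB approximation, Int. Math. Res. Not. (2002); arXiv:nlin/0108052.

[6] G. D. Lyng and P. D. Miller, The $N$-soliton of the focusing nonlinear Schrödinger equation for $N$ large, Comm. Pure Appl. Math. **60**, 951 (2007).

[7] A. Gkogkou, G. Mazzuca and K. D. T.-R. McLaughlin, The formation of a soliton gas condensate for the focusing nonlinear Schrödinger equation, arXiv:2502.14749.

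[8] R. Jenkins and A. Tovbis, Approximation of the thermodynamic limit of finite-gap solutions to the focusing NLS hierarchy by multisoliton solutions, arXiv:2408.13700.

[9] D. Bilman and P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, Comm. Pure Appl. Math. **72**, 1722 (2019).

[10] A. Kuijlaars and A. Tovbis, On minimal energy solutions to certain classes of integral equations related to soliton gases for integrable systems, Nonlinearity **34**, 7227 (2021).

[11] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[12] R. Jenkins and K. D. T.-R. McLaughlin, The semiclassical limit of focusing NLS for a family of non-analytic initial data, arXiv:1106.1699.

[13] D. H. Armitage and S. J. Gardiner, *Classical Potential Theory* (Springer, 2001), Chs. 4–6.
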